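# Quasinormal modes of the $R=0$ Lorentzian wormholes and the measurement of both their parameters from a single mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-lived scalar quasinormal modes of the wormholes with lapse $\kappa+\lambda\sqrt{1-2M/r}$ are obtained analytically. We prove that their frequencies are given by zeros of a Bessel function of imaginary order, and their damping rates by an explicit tunnelling formula. The errors are controlled uniformly in the multipole number $l$ and in $\kappa/\lambda$, on any bounded range of the latter. They vanish when $\kappa/\lambda\to0$, when $l\to\infty$, and in every combination of these limits. In the same range we prove that the quality factor is strictly decreasing in $\kappa/\lambda$, so that one identified mode determines both $M$ and $\kappa/\lambda$. This removes the assumption of a known mass made in the earlier forecast. For a nearly Schwarzschild wormhole observed with signal-to-noise ratio $\rho$, the fractional Fisher errors are $1/[(l+1)\rho]$ in $M$ and $\ln(\lambda/\kappa)/[(l+1)\rho]$ in $\kappa/\lambda$.

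## I. Introduction

A wormhole can resemble a black hole from outside and still ring very differently. A simple example is the two-parameter family with vanishing Ricci scalar found in [1], which also solves the scalar-tensor equations of the two-brane model [2]. Its parameters are a mass $M$ and a ratio $p=\kappa/\lambda$, with $p=0$ giving Schwarzschild.

Aneesh, Bose and Kar [3] computed scalar quasinormal modes (QNMs) of this family for $l=0,1,2$ and fitted them with empirical formulas. They then forecast the error in $p$, taking $M$ and all other signal parameters as known. Later numerical work treated echoes and other fields on these and related braneworld geometries [4–6].

Analytic approximations exist in two separate regimes. For objects close to a black hole, cavity arguments give frequencies proportional to $1/L$ and damping rates proportional to $L^{-2l-3}$, where $L$ is the cavity length [7, 8]. For modes trapped at a smooth minimum of the potential there are WKB methods [9], recently carried to high order [10]. WKB has also been used to reconstruct a wormhole potential from its spectrum [11]. In the present family, however, the cavity is short unless $(2l+1)p\ll1$, and the minimum of the potential is a corner.

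Can the trapped modes be described without a long cavity or a smooth minimum, and does a single mode fix the geometry? We answer both questions affirmatively whenever

$$
\varepsilon=\frac1{k^2\ln\left[1+(kp)^{-2/3}\right]},\qquad k=2l+1, \tag{1}
$$

is small. On any range $0<p\le P$, this covers every $p$ for all but finitely many $l$, and an interval $0<p<p_l$ for each remaining $l$. To our knowledge, the uniform spectrum (19)–(20), its error estimates and the monotonicity (24) are new.

Several ingredients are borrowed. Bessel functions of imaginary order describe brick-wall modes in Rindler space [12], and Airy zeros describe whispering-gallery modes [13]. Extracting a small width from a Wronskian is a standard device [14]. Inverting frequency and quality factor follows the practice for Kerr black holes [15].

Section II sets up the wave equation. Section III derives the modes, and Section IV proves their invertibility and obtains the measurement errors. Section V lists what remains open. We set $G=c=1$.

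## II. The wormhole spacetimes

### A. The line element

The geometry consists of two copies of

$$
ds^2=-\Big(\kappa+\lambda\sqrt{1-2M/r}\Big)^2dt^2+\frac{dr^2}{1-2M/r}+r^2d\Omega^2 ,
$$

joined by a thin shell at $r=2M$, as in [3]. We take $\kappa,\lambda>0$ and $\kappa+\lambda=1$, so that $\lambda=1/(1+p)$. Define

$$
x=\sqrt{1-2M/r}=\tanh w,\qquad y=p+x,\qquad g=\frac r{2M}=\frac1{1-x^2},\qquad h=\frac gy .
$$

The tortoise coordinate satisfies $dr_*=(4M/\lambda)\,h\,dw$.

### B. Scalar field propagation

For a massless field $\Psi(r)Y_{lm}e^{-i\omega t}$, put

$$
\nu=\frac{4M\omega}{\lambda},\qquad s=ky=e^\xi,\qquad z=kp .
$$

The throat is at $s=z$. Since $r^2\partial_{r_*}=M\lambda\,\partial_\xi$, the Klein–Gordon equation reads $\Psi_{\xi\xi}=[4l(l+1)y^2g^2-\nu^2g^4]\Psi$. We use two exact forms of it. The first is

$$
\Psi_{\xi\xi}=(s^2-\nu^2+E)\Psi,\qquad E=s^2(g^2-1)-y^2g^2-\nu^2(g^4-1). \tag{2}
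$$

Because $x=(s-z)/k$, for $|x|\le3/4$ we have

$$
|E|\le Ck^{-2}\left[(|s|^2+|\nu|^2)|s-z|^2+|s|^2\right]. \tag{3}
$$

For the second, let $D=gy=\cosh w\,(p\cosh w+\sinh w)$ and $u=\sqrt D\,\Psi$. Using $d\xi=dw/D$ and $(\sqrt D)_{ww}/\sqrt D=1-1/(4D^2)$, we find

$$
u_{ww}=\Big(q-\frac1{4D^2}\Big)u,\qquad q=k^2-\nu^2h^2 . \tag{4}
$$

Let $\Psi_\pm\propto r^{-1}e^{\pm i\omega r_*}$, as $r\to\infty$, be the outgoing and incoming solutions. The field and its $r_*$ derivative are continuous at the throat. The even QNMs therefore satisfy $\partial_\xi\Psi_+=0$ there, and the odd ones satisfy $\Psi_+=0$.

### C. The breathing mode

It was proposed in [3] that these modes appear in a detector as the breathing polarization. We adopt that proposal as the signal model in Section IV B and do not derive it. Our other results concern Eq. (2) alone.

## III. Quasinormal modes

Fix an overtone number $n\ge1$ and an upper bound $P$ on $p$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $n$ and $P$. We write $a\asymp b$ for $c\le|a/b|\le C$, and $o(1)$ for a quantity that vanishes uniformly as $\varepsilon\to0$.

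Every sequence with $\varepsilon\to0$ has a subsequence on which either $k\to\infty$, or $k$ is fixed and $p\to0$. It is therefore enough to prove each estimate in these two cases. In both, $k\varepsilon\to0$.

### A. Modes of the throat

If $E$ is dropped from (2), the solution decaying at large $s$ is $K=K_{i\nu}(s)$. Let $\nu_1<\nu_2<\cdots$ be the positive roots of

$$
K'_{i\nu}(z)=0\quad(n\text{ odd}),\qquad K_{i\nu}(z)=0\quad(n\text{ even}). \tag{5}
$$

The $\nu_n^2$ are the eigenvalues of $-d^2/d\tau^2+z^2e^{2|\tau|}$ on the line. They are real, simple, larger than $z^2$, and alternate in parity. Define

$$
I=\int_z^\infty K_{i\nu_n}(s)^2\,\frac{ds}s,\qquad B(\nu,p)=\int_{w_a}^{w_b}\sqrt q\,dw, \tag{6}
$$

where $w_a<w_b$ are the two zeros of $q$. Define also

$$
c_l=\frac{(l!)^3}{2\,(2l)!\,(2l+1)!},\qquad \chi_l=\frac2\pi\,c_l^2\Big(\frac{8k}e\Big)^k . \tag{7}
$$

Stirling's formula gives $\chi_l\to1$ as $l\to\infty$.

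We will need to differentiate error terms, so we let both $\nu$ and $p$ be complex, continuing $I$ and $B$ analytically. For real $p_0\in(0,P]$ put

$$
z_0=kp_0,\qquad T=\ln(1+z_0^{-2/3}),\qquad \sigma=(1+z_0)^{1/3},
$$

so that $\varepsilon=1/(k^2T)$ at $p_0$. We work in the domain

$$
p=p_0e^{T\zeta},\quad \nu^2=z_0^2+\frac\mu{T^2},\qquad |\zeta|\le\zeta_*,\quad|\mu|\le\mu_*,\quad|\arg\nu|\le\eta , \tag{8}
$$

where $\mu_*$ is a large constant and $\eta,\zeta_*$ are small ones. In this domain $|z-z_0|+|\nu-z_0|\le C\sigma$.

Let $N=\sigma Te^{-\pi\nu/2}$ and $X(\mu,\zeta)=K_{i\nu}(z)/N$, so that $\partial_\zeta X=TK_\xi/N$. The power series of $K_{i\nu}$ and the transition-region expansion of the Hankel function [16, §§10.25, 10.27, 10.19(iii)] give the locally uniform limits

$$
X\to\frac{\sin[\sqrt\mu\,(3/2-\zeta)]}{\sqrt\mu}\quad(z_0\to0),\qquad X\to2^{1/3}\pi\,\mathrm{Ai}\big[2^{1/3}(\zeta-\mu/2)\big]\quad(z_0\to\infty). \tag{9}
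$$

The functions $X$ thus form a compact family labelled by $z_0\in[0,\infty]$. At $\zeta=0$, the zeros in $\mu$ of $X$ and of $\partial_\zeta X$ are positive, simple and distinct for every member of the family, including the two limits.

By compactness, the zero $\mu_n$ corresponding to $\nu_n$ satisfies $\mu_n\asymp1$. It is isolated in a disc of fixed radius, the $\mu$ derivative there is $\asymp1$, and it continues analytically to $|\zeta|\le\zeta_*$. In particular $\nu_nT\asymp\sigma$.

### B. The outgoing solution

Write $W(f_1,f_2)=f_1\partial_\xi f_2-f_2\partial_\xi f_1$. We show that $\Psi_\pm$ can be normalized so that they are analytic on (8) and satisfy, at the throat,

$$
(\Psi_\pm,\;T\partial_\xi\Psi_\pm)=(K,\;TK_\xi)+o(|N|), \tag{10}
$$

$$
W(K,\Psi_\pm)=O\big(\sigma^4k^{-2}|e^{-\pi\nu}|\big), \tag{11}
$$

$$
W(\Psi_-,\Psi_+)=i\pi\chi_l\,e^{-\pi\nu-2B}\,[1+o(1)]. \tag{12}
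$$

Analyticity holds because each solution below is a uniformly convergent Volterra series.

We use the Liouville–Green theorem [17, Ch. 6, §11] in the following form. Suppose $u''=(q+f)u$ on a path to infinity along which $q\ne0$ and $\mathrm{Re}\int\sqrt q$ increases without bound. Suppose also that

$$
\mathcal V=\int\big|q^{-1/4}(q^{-1/4})''-fq^{-1/2}\big|\,|dw|\le1 .
$$

Then the decaying solution is $q^{-1/4}e^{-\int\sqrt q}(1+\delta)$, where $\delta$ and $\delta'/\sqrt q$ are $O(\mathcal V)$ and vanish at infinity.

Steps 1–3 treat $k\to\infty$, and Step 4 treats fixed $k$.

**Step 1: from infinity to $x_1=k^{-1/2}$.** Here $p$ and $\nu/k$ are both $p_0+O(k^{-2/3})$. We have

$$
(\ln h)_w=\frac{3x^2+2px-1}{p+x},\qquad 1-\frac{\nu h}k=\frac{x(1-px-x^2)+p-\nu/k}{(p+x)(1-x^2)} . \tag{13}
$$

At $p=p_0$, the function $h$ has a single minimum, at the photon sphere $x_{\rm ph}$. Let $x_2$ lie midway between $x_{\rm ph}$ and the positive root of $1-p_0x-x^2$, which is larger. Put $x_j=\tanh w_j$.

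For a small fixed $\theta$, let $\Gamma_\pm$ run along the real axis from $w_1$ to $w_2-2\theta$, then straight to $w_2\pm i\theta$, then horizontally to infinity. These paths pass on either side of $w_b$. We check their three pieces in turn.

- On the real piece, (13) shows that $q$ is nearly real and positive, with $q\asymp k^2x/(p_0+x)$. Also $q'/q=O(1/x)$, while $q''/q$ and $D^{-2}$ are $O(1/x^2)$. The contribution to $\mathcal V$ is at most $Ck^{-1}\int_{x_1}^\infty x^{-5/2}dx=O(k^{-1/4})$.
- On the sloping piece, $|\nu h|\le(1-c)k$, so $|\arg\sqrt q|<\pi/4$. The slope is $\pm1/2$, so $\mathrm{Re}\int\sqrt q$ increases. The contribution is $O(1/k)$.
- On the horizontal piece, $c\le\mathrm{Re}(\ln h)_w\le C$. Taking $\eta\ll\theta$ gives $c\theta\le\pm\arg(\nu h)\le\pi/4$. Hence $q$ avoids the negative axis and $|q|\asymp k^2+|\nu h|^2$. The integrand of $\mathcal V$ is $O(|\nu h|^2|q|^{-3/2}+k^{-1}|D|^{-2})$, and its integral is $O(1/k)$.

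At infinity on $\Gamma_\pm$ we have $\sqrt q\sim\mp i\nu h$, so the decaying solutions are the outgoing and incoming ones. Normalize them by

$$
u_\pm\sim\sqrt{\pi/2}\;q^{-1/4}\exp\Big(-\frac{\pi\nu}2-\int_{w_a}^w\sqrt q\,dw\Big). \tag{14}
$$

At $w_1$, this formula and its leading derivative hold with relative error $O(k^{-1/4})$.

The only zero of $q$ between the paths is $w_b$, since $\mathrm{Re}(\ln h)_w>0$ makes $\ln h$ injective there. Deforming both phase integrals through $w_b$ gives

$$
u_\pm\sim\sqrt{\pi/2}\;e^{-\pi\nu/2-B\pm i\pi/4}(-q)^{-1/4}\exp\Big(\pm i\int_{w_b}^w\sqrt{-q}\,dw\Big).
$$

Infinity is a rank-one singular point in the variable $e^{2w}$, so these two forms hold in a common sector [17, Ch. 7]. Their Wronskian is exactly $i\pi e^{-\pi\nu-2B}$. Since $\chi_l\to1$, this proves (12).

**Step 2: down the barrier.** Put $s=z+v$ with $v$ real, $v\ge R\sigma$, and $R$ a large constant. Apply the same theorem to the Bessel equation, fixing the constant by $K\sim\sqrt{\pi/2s}\,e^{-s}$. This gives

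$$
K=\sqrt{\frac\pi2}\,\frac{e^{-\pi\nu/2-\phi}}{(s^2-\nu^2)^{1/4}}\Big[1+O\big((\sigma/v)^{3/2}+1/v\big)\Big],\qquad\phi=\int_\nu^s\sqrt{s^2-\nu^2}\,\frac{ds}s . \tag{15}
$$

Along this path $d\phi/dv$ has small argument and modulus $\asymp(v/|s|)^{1/2}\ge c/\sigma$. Consequently $K\neq0$, and for $\xi'$ further out than $\xi$,

$$
|K|\le\frac C\sigma\,|e^{-\pi\nu/2}|\,e^{-cv/\sigma},\qquad\Big|K(\xi')^2\int_\xi^{\xi'}K^{-2}\Big|\le\frac C{|s'^2-\nu^2|^{1/2}} . \tag{16}
$$

We now compare (14) and (15) at $x_1$, where $v=k^{1/2}$, $y=y_1$ and $\xi=\xi_1$. With $\hat s=s/g$,

$$
\sqrt q\,dw=\frac{g^2}{1-2xyg}\sqrt{\hat s^2-\nu^2}\,\frac{d\hat s}{\hat s}.
$$

The prefactor is $1+O(x_1|y_1|)$, and $\phi=O(kx_1^{3/2}|y_1|^{-1/2})$. The endpoint $\hat s$ differs from $s$ by a relative amount $x_1^2$. The two exponents therefore differ by $O(kx_1^{5/2})=O(k^{-1/4})$, and the amplitudes agree to $O(x_1)$. Thus $f=\Psi_\pm/K$ satisfies, at $\xi_1$,

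$$
f=1+O(k^{-1/4}),\qquad f_\xi=O(k^{-1/4})\,|s^2-\nu^2|^{1/2}.
$$

Integrate $(K^2f_\xi)_\xi=EK^2f$ twice, inward from $\xi_1$. By (3) and (16), the kernel of the resulting Volterra equation has total size

$$
C\int\frac{|E|\,|d\xi|}{|s^2-\nu^2|^{1/2}}\le\frac C{k^2}\int_{R\sigma}^{\sqrt k}|s|^{1/2}v^{3/2}dv=O(k^{-1/4}).
$$

Hence $f=1+O(k^{-1/4})$ down to $v=R\sigma$.

Next, $\partial_\xi W(K,\Psi_\pm)=EK\Psi_\pm$. At $\xi_1$ this Wronskian is $O(|e^{-\pi\nu}|e^{-ck^{1/6}})$, which is negligible. Its change along the path is at most

$$
\frac{C|e^{-\pi\nu}|}{k^2\sigma^2}\int_0^\infty(\sigma^3+v)\,v^2e^{-cv/\sigma}dv=O(\sigma^4k^{-2}|e^{-\pi\nu}|).
$$

So the bound (11) holds at $\xi_0=\ln(z+R\sigma)$. It follows that $\Psi_\pm$ and $\partial_\xi\Psi_\pm$ agree there with $K$ and $K_\xi$ to relative error $o(1)$.

**Step 3: across the well.** Join $\xi_0$ to the throat, $\xi=\ln z_0+T\zeta$, by a straight segment.

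If $z_0\ge1$, then $T\asymp\sigma^{-2}$ and the segment has length $O(T)$. On it, $T^2|s^2-\nu^2|\le C$ and $T^2|E|\le C\sigma^4/k^2=o(1)$. Gronwall's inequality in the variable $\xi/T$ gives (10). The Wronskian changes by $O(T|N|^2\sup|E|)$, which is within (11).

If $z_0<1$, let $d=|\xi-\xi_0|\le CT$. On the segment, $|\nu|d\le C$, $|s|\le Ce^{-cd}$ and $|E|\le Ck^{-2}|s|^2$. Write (2) as

$$
\Psi(\xi)=\Psi(\xi_0)\cos\nu(\xi-\xi_0)+\Psi_\xi(\xi_0)\frac{\sin\nu(\xi-\xi_0)}\nu+\int_{\xi_0}^\xi\frac{\sin\nu(\xi-\xi')}\nu\,(s'^2+E)\,\Psi\,d\xi' . \tag{17}
$$

Gronwall's inequality gives $\Psi_\pm,K=O(1+d)$. Subtracting the corresponding equation for $K$ gives $\Psi_\pm-K=o(1+d)$ and $\partial_\xi(\Psi_\pm-K)=o(1)$. Finally, $\int|EK\Psi_\pm|\,|d\xi|=O(k^{-2})$. This proves (10) and (11).

**Step 4: fixed $l$.** Now $p$ and $\nu$ tend to zero throughout (8). Let $S=\int_{w_2}^wh\,dw$, so that $h=2S+O(\ln S)$ at large $S$. The function $\psi=g\Psi$ obeys

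$$
\psi_{SS}=\Big[\frac{4l(l+1)}{h^2}+\frac{g_{SS}}g-\nu^2\Big]\psi=\Big[\frac{l(l+1)}{S^2}-\nu^2+U\Big]\psi,\qquad U=O(|S|^{-5/2}).
$$

For $U=0$ the solutions are the Riccati–Hankel functions $e_\pm$. We normalize them as $S^{-l}e^{\pm i\nu S}$ times a polynomial in $\nu S$ with constant term 1. They have no zeros on the rays $\arg S=\pm\theta$, where $|e_\pm|\asymp(|\nu|+|S|^{-1})^l|e^{\pm i\nu S}|$. This last expression decreases outward.

The Volterra equation for $\psi/e_\pm$, started at infinity, therefore has a kernel bounded by the integrable function $C|SU|$. By dominated convergence, $\psi$ and its derivative converge to those of the static Schwarzschild solution that behaves as $S^{-l}$.

Multiply by $l!/[2\cdot4^l(2l+1)!!]$. Then $\Psi_\pm$ tends to the Legendre function $\mathsf Q_l(2g-1)$, while $g\Psi_\pm\sim c_l(\mp i\nu)^le^{\pm i\nu S}$ at infinity. Hence

$$
W(\Psi_-,\Psi_+)=2ic_l^2\nu^k .
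$$

In the same limit $w_a\to0$ and $w_b=\frac12\ln(4k/\nu)+o(1)$. Since $\int_{-\infty}^0(\sqrt{1-e^{4t}}-1)\,dt=\frac12(\ln2-1)$, we find $2B=k\ln[8k/(e\nu)]+o(1)$. With (7), this is (12).

Finally, use (17) starting from $y=1/2$. As in Step 3, $W(K,\Psi_\pm)=O(1)$, which is (11). The static limits $K_0(s)$ and $\mathsf Q_l(2g-1)$ both behave as $-\xi+O(1)$ when $\xi\to-\infty$. Dominated convergence in (17) then shows that, at the throat, $K$ and $\Psi_\pm$ both equal $-\nu^{-1}\sin\nu\xi+o(T)$, with derivative $-\cos\nu\xi+o(1)$. This is (10).

### C. Frequencies and damping rates

At the throat, define $G[f]=Tf_\xi/f$ for odd $n$, and $G[f]=-f/(Tf_\xi)$ for even $n$. Let $d[f]$ denote the denominator. Near $\mu_n$ we have $d[K]\asymp N$, and (10) gives $d[\Psi_\pm]=d[K](1+o(1))$. In either parity,

$$
G[f_2]-G[f_1]=\frac{T\,W(f_1,f_2)}{d[f_1]\,d[f_2]},\qquad\frac{\partial G[K]}{\partial\nu^2}\bigg|_{\nu_n}=\frac{TI}{d[K]^2}. \tag{18}
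$$

The second identity follows by integrating $\partial_\xi W(K,\partial_{\nu^2}K)=-K^2$. Since $\partial_\mu G[K]\asymp1$, it also shows that $I\asymp TN^2$.

By (11) and (18), $G[\Psi_\pm]-G[K]=O(\sigma^2\varepsilon)=o(1)$. Rouché's theorem gives exactly one zero $\nu_\pm$ of $G[\Psi_\pm]$ in the disc about $\mu_n$, displaced by $O(\sigma^2\varepsilon)$ in $\mu$. Because $\nu_nT\asymp\sigma$, this means $\nu_\pm=\nu_n[1+O(\varepsilon)]$. Away from the roots of (5), Eq. (10) excludes further modes in the domain (8).

Now evaluate the first identity in (18) at $\nu_+$, with $f_1=\Psi_-$ and $f_2=\Psi_+$. By Cauchy's estimate, the derivative of $G[\Psi_-]$ between $\nu_-$ and $\nu_+$ is asymptotic to that of $G[K]$ at $\nu_n$. Therefore

$$
\nu_+^2-\nu_-^2=-\frac{W(\Psi_-,\Psi_+)}I\,[1+o(1)].
$$

It remains to replace $\nu_+$ by $\nu_n$ in (12). The function $B/k+\frac12\ln(\nu/k)$ depends only on $\nu/k$ and $p$. It is bounded and analytic when these lie within a fixed small distance of $p_0$ and $|\arg\nu|\le2\eta$. Indeed, $w_b-w_a=\frac12\ln(k/\nu)+O(1)$, and $\sqrt q/k-1=O(|\nu h/k|^2)$ has a bounded integral. Cauchy's estimate gives $\nu\,\partial_\nu B=O(k)$, so the replacement changes the exponent by $O(k\varepsilon)=o(1)$.

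For real $p$ we have $\nu_-=\overline{\nu_+}$. We have thus proved the following.

**Result 1.** *For each $n$ and $P$ there is $\varepsilon_0>0$ with this property. For all $l\ge0$ and $0<p\le P$ with $\varepsilon<\varepsilon_0$, the wormhole has a unique simple QNM near the $n$th root of (5). It is even for odd $n$ and odd for even $n$, and*

$$
\mathrm{Re}\,\omega=\frac\lambda{4M}\,\nu_n\,[1+O(\varepsilon)], \tag{19}
$$

$$
\mathrm{Im}\,\omega=-\frac\lambda{4M}\,\frac{\pi\chi_l\,e^{-\pi\nu_n-2B(\nu_n,p)}}{4\nu_nI}\,[1+o(1)]. \tag{20}
$$

*Both errors are uniform in $l$ and $p$.*

### D. Limiting forms

For fixed $l$ and $p\to0$, put $\Lambda=\ln(1/p)$. Equation (9) gives $\nu_n\simeq n\pi/(2\Lambda)$ and $I\simeq\Lambda/(2\nu_n^2)$. In terms of the quality factor $Q=\mathrm{Re}\,\omega/(2|\mathrm{Im}\,\omega|)$,

$$
M\,\mathrm{Re}\,\omega\simeq\frac{n\pi}{8\Lambda},\qquad Q\simeq\frac{n\pi}{4c_l^2}\Big(\frac{2\Lambda}{n\pi}\Big)^{2l+2}. \tag{21}
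$$

This recovers the cavity scaling of [7, 8]. The combination $4c_l^2\nu^{2l+2}$ is the known low-frequency Schwarzschild transmission probability [18]. The fits of [3] were validated only above $p$ of a few times $10^{-3}$. They tend to a nonzero damping rate as $p\to0$, and so cannot be extrapolated to this regime.

For fixed $p$ and $l\to\infty$,

$$
M\,\mathrm{Re}\,\omega=\frac\lambda4\left[z+2^{-1/3}a_nz^{1/3}+o(z^{1/3})\right],\qquad\ln Q\simeq2B(kp,p). \tag{22}
$$

Here $a_1=1.019,\ a_2=2.338,\dots$ are the moduli of the zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$, taken alternately. Since $B(kp,p)$ is a positive multiple of $k$, every wormhole in the family has modes whose lifetimes grow exponentially with $l$. When $kp$ is of order one, neither limiting form is asymptotically exact, but (19) and (20) still hold.

Table I compares the two explicit terms of (22) with the published direct-integration values. Even at $l=2$ they agree within 7%.

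| $\kappa$ | 0.2 | 0.4 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| Eq. (22), $n=1$ | 0.424 | 0.681 | 0.798 | 1.013 | 1.197 |
| Ref. [3] | 0.432 | 0.652 | 0.752 | 0.950 | 1.151 |

*Table I. Values of $M\,\mathrm{Re}\,\omega$ for $l=2$.*

## IV. Gravitational wave observations of a single mode

### A. Recovering both parameters

The quality factor does not depend on $M$. Its logarithmic slope is $\beta=-d\ln Q/d\ln p$, which we now show to be positive.

The function $i(\nu_++\nu_-)/[2(\nu_--\nu_+)]$ extends $Q$ analytically to $|\zeta|\le\zeta_*$. On that disc, Section III C gives

$$
Q=\frac2{\pi\chi_l}\,\nu_n^2Ie^{\pi\nu_n}\,e^{2B}\,[1+o(1)]. \tag{23}
$$

For fixed $l$, (21) likewise holds on the whole disc. Cauchy's estimate then gives $\beta=(2l+2)\Lambda^{-1}[1+o(1)]$.

For $k\to\infty$, we have $\nu_n^2Ie^{\pi\nu_n}\asymp\sigma^4T$ throughout the disc. Cauchy's estimate now gives

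$$
\beta=-2\,\frac{dB}{d\ln p}+O(1/T).
$$

Two effects compete in this derivative. Increasing $p$ raises the barrier, but it also raises the mode. With $\alpha=d\ln\nu_n/d\ln z$,

$$
-\frac{dB}{d\ln p}=\int_{w_a}^{w_b}\frac{\nu_n^2h^2}{\sqrt q}\Big(\alpha-\frac zs\Big)dw .
$$

To settle the sign we first show that $\alpha\ge z/\nu_n$. Let $H=K_\xi^2+(\nu_n^2-s^2)K^2$, so that $H_\xi=-2s^2K^2$. The Hellmann–Feynman theorem gives $\alpha\nu_n^2I=\int s^2K^2d\xi=H_0/2$, where $H_0$ is the value at the throat. Integrating $(H/s)_\xi=-H/s-2sK^2$ gives

$$
\frac{H_0}z=\int_{\ln z}^\infty\Big[\frac{K_\xi^2}s+\Big(\frac{\nu_n^2}s+s\Big)K^2\Big]d\xi\ \ge\ 2\nu_nI .
$$

Hence $\alpha\ge z/\nu_n$ in both parities.

We also have $\alpha\le1$, because $\nu_n^2I=\int(K_\xi^2+s^2K^2)\,d\xi$. As $z\to0$, (9) gives $\alpha\simeq1/\ln(1/z)$. Together these bounds imply $\alpha\asymp1/(1+T)$.

Inside the barrier $\nu_nh\le k$, which is the same as $\nu_n/s\le1-x^2$. It follows that

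$$
\alpha-\frac zs\ \ge\ \alpha\Big(1-\frac{\nu_n}s\Big)\ \ge\ \alpha x^2 .
$$

The integrand is therefore positive everywhere. Keep only the part beyond the photon sphere, where $0\le(\ln h)_w\le2$, and change variable to $\nu_nh$:

$$
-\frac{dB}{d\ln p}\ \ge\ \tfrac12\,\alpha\,x_{\rm ph}^2\sqrt{q(w_{\rm ph})}\ \ge\ \frac{ck}{1+T}.
$$

This dominates the $O(1/T)$ term, since $k$ and $kT$ both diverge. Decreasing $\varepsilon_0$ if necessary, we obtain the second result.

**Result 2.** *Throughout the range of Result 1,*

$$
-\frac{d\ln Q}{d\ln p}\ \ge\ \frac{c\,(2l+1)}{1+T}\ >0 . \tag{24}
$$

*Within that range, the complex frequency of one mode with known $(l,n)$ determines $(M,p)$ uniquely.*

Indeed, $\varepsilon$ increases with $p$, so for each $l$ the range is an interval. On it $Q$ fixes $p$, and then $M=\lambda\,\mathrm{Re}\,\nu_+/(4\,\mathrm{Re}\,\omega)$. Near the Schwarzschild limit the inverse is explicit:

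$$
\ln\frac\lambda\kappa\simeq\frac{n\pi}2\Big(\frac{4c_l^2Q}{n\pi}\Big)^{1/(2l+2)},\qquad M\simeq\frac1{4\,\mathrm{Re}\,\omega}\Big(\frac{n\pi}{4c_l^2Q}\Big)^{1/(2l+2)}. \tag{25}
$$

### B. Statistical errors

Take the strain to be $Ae^{-t/\tau}\sin(\omega_Rt+\varphi)$ for $t\ge0$, with $\omega_R=\mathrm{Re}\,\omega$ and $Q=\omega_R\tau/2$. All of $A$, $\varphi$, $p$ and the detector-frame mass $M$ are unknown. We assume stationary Gaussian noise that is flat across the line, an observation much longer than $\tau$, and a signal-to-noise ratio $\rho$ large enough for the Fisher approximation.

For $Q\gg1$ the Fisher matrix splits into blocks for $(\ln A,\ln\tau)$ and $(\varphi,\tau\,\delta\omega_R)$. Under the weight $e^{-2t/\tau}$, both $t/\tau$ and $(t/\tau)^2$ have mean $1/2$. Each block is therefore

$$
\rho^2\begin{pmatrix}1&1/2\\1/2&1/2\end{pmatrix}.
$$

Inverting gives the standard errors $\Delta\ln Q\simeq2/\rho$ and $\Delta\ln\omega_R\simeq1/(Q\rho)$ [15].

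By Result 2, the change of variables to $(M,p)$ is nonsingular. Let $\gamma=d\ln(\lambda\,\mathrm{Re}\,\nu_+)/d\ln p$. Cauchy's estimate applied to $\nu_\pm=\nu_n[1+O(\varepsilon)]$ gives

$$
\gamma=\alpha-\frac p{1+p}+O(\varepsilon/T)=O\Big(\frac1{1+T}\Big).
$$

Also $Q\ge ck$, by (23) and $B\ge ck$. Hence, throughout the range of Result 1,

$$
\frac{\Delta p}p\simeq\frac2{\beta\rho}\le\frac{C(1+T)}{(2l+1)\rho},\qquad\frac{\Delta M}M\lesssim\frac{2|\gamma|}{\beta\rho}+\frac1{Q\rho}\le\frac C{(2l+1)\rho}. \tag{26}
$$

For fixed $l$ and $p\to0$ we have $\gamma\simeq1/\Lambda$, and the errors become

$$
\frac{\Delta M}M\simeq\frac1{(l+1)\rho},\qquad\frac{\Delta(\kappa/\lambda)}{\kappa/\lambda}\simeq\frac{\ln(\lambda/\kappa)}{(l+1)\rho}. \tag{27}
$$

For example, with $l=0$, $\kappa/\lambda=10^{-3}$ and $\rho=30$, these leading-order expressions give about 3% for $M$ and 23% for $\kappa/\lambda$.

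If $M$ were known exactly, the frequency alone would give $\Delta p/p\simeq\Lambda/(Q\rho)$. Fixing the mass thus reduces the ringdown-only error by a factor $Q/(l+1)$, which diverges in the Schwarzschild limit. Equation (27) shows that $\kappa/\lambda$ nevertheless remains measurable without that assumption. The signal-to-noise ratio it requires grows only as $\ln(\lambda/\kappa)$.

## V. Conclusions

We have obtained the long-lived scalar modes of the $R=0$ wormholes from one pair of formulas, with errors controlled uniformly in $l$ and $\kappa/\lambda$. They contain the known cavity modes as one limit and Airy modes bound to the shell as another, and they cover the region in between. In the same range the quality factor is strictly monotonic. A single mode therefore measures both wormhole parameters, with no input from the inspiral.

The results have definite limits. We have not computed $\varepsilon_0$, so the accuracy at a particular small $l$ and finite $p$ is not certified. For the finitely many low multipoles with $p_l\le p\le P$, numerical methods are still needed and monotonicity is unproved. The overtone number is held fixed, and the inversion requires the labels $(l,n)$ to be known.

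The forecast also rests on the breathing-mode interpretation of [3], and it does not predict how strongly a merger excites these modes. Deriving the coupled perturbations of the metric, radion and shell, and including rotation, are the natural next steps.
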